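\documentclass[aps,pre,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Existence and Stability of Exact Bright Breathers in Left-Handed Metamaterial Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the left-handed transmission line for which Koukouloyannis {\it et al.} computed onsite and inter-site bright breathers at capacitance ratio $g=3$, and gave $g=4/3$ as the critical ratio. We prove that both kinds exist on the infinite lattice for every $g>1/2$, at every frequency between one third of the upper cutoff and the lower cutoff. For $g\le1/2$, every frequency below the band has an odd multiple in it. We then establish Floquet stability without a small parameter: for $g>4/3$ there is a spectrally stable breather at every energy below that at which the second harmonic of the ground state reaches the band. For all $g>1/2$ there is one at every small energy. Finally, for large $g$ and a wide range of energies, we show that the stable breather is inter-site, that its onsite counterpart is unstable, and that the Peierls-Nabarro barrier is positive.
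\end{abstract}

\maketitle

\section{Introduction}

Left-handed metamaterials carry waves whose phase and group velocities point in opposite directions. Their simplest realization is a transmission line with series capacitors and shunt inductors. When the capacitance depends on the voltage, the line becomes a nonlinear lattice, whose weak wavepackets are described by a nonlinear Schr\"odinger (NLS) equation~\cite{shen}.

Nonlinear lattices also support discrete breathers, which are exactly periodic in time and localized in space~\cite{aubry,flach}. Existence proofs are available at weak coupling~\cite{MA}, at small amplitude~\cite{james,BPP} and, by variational methods, for hard anharmonicity~\cite{AKK}. Much less is proved about stability. Analytical results mostly concern weak coupling~\cite{aubry,MS,PS}, including those for magnetic metamaterials~\cite{PR}. Individual breathers of Fermi-Pasta-Ulam type chains have been treated by computer-assisted proofs~\cite{AK}.

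The work closest to ours is that of Koukouloyannis {\it et al.}~\cite{K}. Their line has one parameter, the ratio $g$ of shunt to series capacitance, and a pass band $[\w_{min},\w_{max}]$. By requiring all multiples of the breather frequency to avoid the band, they obtained the critical value $g_{cr}=4/3$. For $g=3$ and $0.292\le\w\le0.376$ they found numerically a stable inter-site family and an unstable onsite one, separated by a Peierls-Nabarro (PN) barrier. We know of no proof of existence or stability for this model.

Our aim is to give such proofs, and to go beyond that parameter range. Theorem~\ref{t1} provides both families for all $g>1/2$ and $\w_{max}/3<\w<\w_{min}$. For $g=3$ this is $0.1925\lesssim\w\lesssim0.378$. Theorem~\ref{t2} provides spectrally stable breathers of prescribed energy. It needs no small parameter when $g>4/3$, and it holds at small energy down to $g>1/2$. Theorem~\ref{t3} decides between the two centerings when $g$ is large.

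We draw on several known ideas. That an odd nonlinearity allows one to discard the even harmonics is familiar~\cite{flach}. Dual variational principles go back to Clarke and Ekeland~\cite{CE}, and have been used for breathers of wave and Maxwell equations~\cite{MaS,ohrem}. Dell'Antonio, D'Onofrio and Ekeland~\cite{DDE} showed that minimality among antiperiodic loops forces spectral stability in finite-dimensional even convex systems. Their theorem does not apply here, since our lattice is infinite and its breathers are not orbits of least action, but it motivates our approach. Our count of multipliers rests on Krein's theory~\cite{YS}, and a deformation to the linear lattice was also used in Ref.~\cite{AK}. Replacing a Fourier transform by its modulus or its rearrangement is a device developed in Ref.~\cite{LS}.

In section II we introduce the model and a variational description of its breathers. Section III contains the three theorems and their proofs. Section IV summarizes the findings and the questions left open.

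\section{Model and Theoretical Analysis}

\subsection{The Model}

The dimensionless voltages $V_n$, $n\in\mathbb Z$, obey~\cite{K}
\begin{equation}
\frac{d^2}{dt^2}\left[V_{n-1}-2V_n+V_{n+1}-gV_n+(V_{n-1}-V_n)^3-(V_n-V_{n+1})^3\right]=V_n .
\label{model}
\end{equation}
Let $(DV)_n=V_{n-1}-V_n$ and $U=DV$. The operator $A=D^\dagger D$ has symbol $4\sin^2(k/2)$. With products of sequences taken sitewise, Eq.~(\ref{model}) reads
\begin{equation}
\ddot Q=-V,\qquad Q=(g+A)V+D^\dagger U^3 .
\label{Qeq}
\end{equation}
The map $V\mapsto Q$ is the gradient of a uniformly convex polynomial on $\ell^2$, so it has an analytic inverse. Thus Eq.~(\ref{Qeq}) is an analytic differential equation for $Q\in\ell^2$. The squared linear frequencies form the spectrum of $B_0=(g+A)^{-1}$, whence
$$\w_{min}=(g+4)^{-1/2},\qquad \w_{max}=g^{-1/2}.$$

We put $\tau=\w t$ and denote $\partial_\tau$ by a prime. Let $\cH$ be the space of $\ell^2$-valued functions, square integrable over a period, with $f(\tau+\pi)=-f(\tau)$. Its scalar product $\ip{\cdot}{\cdot}$, its norm $\|\cdot\|$ and the norms $\|\cdot\|_p$ involve a sum over $n$ and an average over $\tau$. For sequences we write $(\cdot,\cdot)$ and $|\cdot|_p$. Spaces are complexified when needed. On $\cH$ the operator $m=-i\partial_\tau$ takes odd integer values, and $\Pi$ denotes the projection on $m=\pm1$.

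By a breather we mean a nonzero real solution of Eq.~(\ref{Qeq}) in $\cH$. It is {\it onsite} if $V_{-n}=V_n$, i.e., $U_{1-n}=-U_n$. It is {\it inter-site} if $V_{-1-n}=-V_n$, i.e., $U_{-n}=U_n$. The same names apply to translates. No breather is of both kinds, because a nonzero decaying sequence has at most one center of symmetry.

\subsection{Odd harmonics and the energy of the system}

Throughout, the frequency lies in
$$\Gamma=(\w_{max}/3,\ \w_{min}),$$
which is nonempty exactly when $g>1/2$. Equivalently,
$$\lambda:=\w^{-2}-g>4,\qquad \mu:=g-(3\w)^{-2}>0 .$$
If $g\le1/2$, then $\w_{max}\ge3\w_{min}$, and every $\w<\w_{min}$ has an odd multiple in the band.

The operator $\Lambda=(\w m)^{-2}-g-A$ satisfies $\Lambda\ge\lambda-4$ for $m=\pm1$ and $\Lambda\le-\mu$ for $|m|\ge3$. Likewise, $L_0=B_0-\w^2m^2$ is positive definite for $m=\pm1$ and negative definite otherwise. For any $w\in\cH$, the linear equations
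\begin{equation}
\w^2Q''+V=0,\qquad Q=(g+A)V+D^\dagger w
\label{linw}
\end{equation}
therefore have the unique solution $V=\Lambda^{-1}D^\dagger w$, $Q=L_0^{-1}B_0D^\dagger w$. It satisfies $DV=Kw$, where
\begin{equation}
K=A\Lambda^{-1}=R-T,\qquad R=DB_0L_0^{-1}B_0D^\dagger,\qquad T=DB_0D^\dagger\ge0 .
\label{K}
\end{equation}
Breathers thus correspond to solutions of
\begin{equation}
U=Kw,\qquad w=U^3 .
\label{fix}
\end{equation}
Note that $T$ is independent of $m$ and $\w$. The symbol of $R$ is $O(m^{-2})$, so $R$ maps $L^{4/3}$ boundedly into H\"older continuous $\ell^2$-valued functions.

The conserved energy is
$$E=\sum_n\left[\tfrac12U_n^2+\tfrac34U_n^4+\tfrac g2V_n^2+\tfrac12\dot Q_n^2\right],$$
where $-\dot Q_n$ is the inductor current. We also need the action $J=\w\|Q'\|^2$. Differentiating Eq.~(\ref{K}) in $\w$ shows that every solution of Eq.~(\ref{linw}) has
\begin{equation}
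J=\tfrac12\ip{w}{K_\w w}.
\label{J}
\end{equation}
For a breather, $\w J=\ip{Q}{V}=g\|V\|^2+\|U\|^2+\|U\|_4^4$. Averaging $E$ over $\tau$ then gives
\begin{equation}
E=\w J+\tfrac14\|U\|_4^4=g\|V\|^2+\|U\|^2+\tfrac54\|U\|_4^4 .
\label{E}
\end{equation}

\subsection{The Floquet problem}

A perturbation $\eta$ of $Q$ satisfies
\begin{equation}
\w^2\eta''+B\eta=0,\qquad B=(g+A+D^\dagger PD)^{-1},\qquad P=3U^2 .
\label{lin}
\end{equation}
Here $B$ has period $\pi$. Let $M$ be the propagator over this period on $\ell^2\times\ell^2$, so that the Floquet operator is $M^2$. The breather is {\it spectrally stable} if the spectrum of $M$ lies on the unit circle.

Since $P_n\to0$ uniformly in $\tau$ as $|n|\to\infty$, $M$ is a compact perturbation of the propagator of the linear lattice. Its spectrum outside the unit disc thus consists of eigenvalues. Also, $M$ preserves the Wronskian $\Omega(\xi,\eta)=(\xi,\eta')-(\xi',\eta)$, so its spectrum is invariant under $\rho\mapsto1/\bar\rho$. Hence stability amounts to the absence of eigenvalues with $|\rho|\ne1$.

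Such an eigenvalue can be written as $\rho=-e^{i\pi z}$, with $|{\rm Re}\,z|\le1$ and ${\rm Im}\,z\ne0$. It corresponds to a solution $e^{iz\tau}\eta$ with $\eta\in\cH$ and
\begin{equation}
B\eta=\w^2(m+z)^2\eta,\qquad\text{or equivalently}\qquad y=K^{(z)}Py,\quad y=DB\eta .
\label{floq}
\end{equation}
Here $K^{(z)}$ is $K$ with $m$ replaced by $m+z$.

\subsection{Identifying Bright Breathers}

For real $w\in\cH\cap L^{4/3}$, define
\begin{equation}
c(w,\w)=\frac{\|w\|_{4/3}^4}{4\ip{w}{Kw}^2}
\label{c}
\end{equation}
if $\ip{w}{Kw}>0$, and $c(w,\w)=\infty$ otherwise. Let $c=c(\w)$ be the infimum over all $w$. Let $c_{on}$ and $c_{in}$ be the infima over the classes $w_{1-n}=-w_n$ and $w_{-n}=w_n$. We write $c_\flat$ for any of the three.

Minimizers will be normalized by $\ip{w}{Kw}=\|w\|_{4/3}^{4/3}$. Since $K$ commutes with reflections, their Euler-Lagrange equation is Eq.~(\ref{fix}) in each class. We call the unrestricted minimizers {\it ground states}. By Eq.~(\ref{E}), every breather has
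\begin{equation}
c(w,\w)=\tfrac14\|U\|_4^4=E-\w J .
\label{cE}
\end{equation}
The following estimate will prevent a symmetric minimizer from splitting into two distant humps.

\begin{lemma}\label{l1}
For $\w\in\Gamma$ we have $(\lambda-4)^2/96\le c\le c_\flat\le(18/\pi^2)\,c<2c$. If $\lambda\le5$, then $c_\flat\le C(\lambda-4)^{3/2}$ with an absolute constant $C$.
\end{lemma}

{\it Proof.} Let $\gamma$ be the squared norm of $D(\lambda-A)^{-1/2}:\ell^2\to\ell^4$. By duality,
\begin{equation}
\gamma=\sup_v\frac{|Dv|_4^2}{(v,(\lambda-A)v)}=\sup_b\frac{(b,A(\lambda-A)^{-1}b)}{|b|_{4/3}^2}\le\frac4{\lambda-4}.
\label{gamma}
\end{equation}
Define $\gamma_{on}$ and $\gamma_{in}$ in the same way, with real sequences of the respective symmetry.

Write $\Pi w={\rm Re}(be^{i\tau})$. H\"older's inequality gives $|b|_{4/3}\le2(3/8)^{1/4}\|w\|_{4/3}$. As $K\le0$ on the higher harmonics,
\begin{equation}
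\ip{w}{Kw}\le\ip{w}{K\Pi w}\le(3/2)^{1/2}\gamma\|w\|_{4/3}^2 .
\label{first}
\end{equation}
For an upper bound on $c_\flat$, take $w=b\cos\tau$. By H\"older's inequality, the cube of the mean of $|\cos\tau|^{4/3}$ is at most $(2/\pi)^2/2$. Hence
\begin{equation}
c\ge\frac1{6\gamma^2},\qquad c_{on}\le\frac2{\pi^2\gamma_{on}^2},\qquad c_{in}\le\frac2{\pi^2\gamma_{in}^2}.
\label{two}
\end{equation}

To compare the constants, set $v_n=(-1)^nx_n$ and $u_n=x_{n-1}+x_n$. Then $\gamma^{-2}=\inf\mathcal A^2/\mathcal B$, where
$$\mathcal A=(\lambda-4)\sum|x_n|^2+\sum|x_n-x_{n-1}|^2,\qquad \mathcal B=\sum|u_n|^4 .$$
Replacing $x_n$ by $|x_n|$ does not increase the quotient. Next replace the Fourier transform $\hat u$ by $|\hat u|$. This multiplies $\hat x$ by a phase, so it preserves $\mathcal A$, and it does not decrease $\mathcal B$. The new sequences are real, with $x_{-1-n}=x_n$ and $u_0=2x_0=\max|u_n|$. Thus $\gamma_{in}=\gamma$.

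Now insert a third copy of $x_0$ between $x_{-1}$ and $x_0$, which produces an onsite sequence. Let $\theta=x_0^2/\sum x_n^2\le1/2$. The insertion increases $\mathcal A$ by $(\lambda-4)x_0^2\le\theta\mathcal A$. It increases $\mathcal B$ by $u_0^4\ge\theta\mathcal B$, since $\mathcal B\le4u_0^2\sum x_n^2$. The quotient therefore grows at most by the factor $1+\theta\le3/2$. We obtain
\begin{equation}
c_\flat\le3/(\pi^2\gamma^2),
\label{up}
\end{equation}
and the first claim follows from Eqs.~(\ref{gamma}) and (\ref{two}). The trial sequence $x_n=e^{-|n|\sqrt{\lambda-4}}$ gives the second. \hfill$\Box$

\section{Analytical Results}

\subsection{Existence of the breather families}

\begin{theorem}\label{t1}
Let $g>1/2$ and $\w_{max}/3<\w<\w_{min}$. The infima $c$, $c_{on}$ and $c_{in}$ are attained. Each minimizer gives a real analytic solution of Eq.~(\ref{model}), of minimal period $2\pi/\w$, with $|V_n(t)|\le Ce^{-a|n|}$ for some $a>0$. In particular, there are an onsite and an inter-site breather of frequency $\w$. Their energies are $O((\w_{min}-\w)^{1/2})$ as $\w\to\w_{min}$.
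\end{theorem}

We state the compactness step in a form that will also serve for Theorem~\ref{t3}.

\begin{lemma}\label{l2}
Let $K^j=R^j-T^j$ be real symmetric Fourier multipliers, with $T^j\ge0$ independent of $m$ and $\|T^j-T\|+\|m^2(R^j-R)\|\to0$. Let $w^j=(U^j)^3\ne0$ belong to the class $\flat$, with $\limsup\|U^j\|_4^4\le4c_\flat$. Suppose that at each site either $w^j_n\equiv0$ or $U^j_n=(K^jw^j)_n$. Then a subsequence of $U^j$ converges in $C(\mathbb R;\ell^4)$ to some $U$ such that $U^3$ is a normalized minimizer in that class. In the unrestricted class this holds after lattice translations.
\end{lemma}

{\it Proof.} The functions $R^jw^j$ are bounded and equicontinuous in $\ell^2$. Multiply the equation by $w^j(\tau)$ and use $T^j\ge0$. This gives $|U^j(\tau)|_4^4\le C|w^j(\tau)|_2\le C|U^j(\tau)|_4^3$, so these norms are bounded. Do the same with the difference of the equations at two times. Since $(x-y)(x^3-y^3)\ge(x-y)^4/4$, we find that $U^j$ is equicontinuous in $\ell^4$.

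Next,
$$\|U^j\|_4^4=\ip{w^j}{K^jw^j}\le C\|U^j\|_\infty^2\|U^j\|_4^4 .$$
So there are sites $n_j$ at which $\max_\tau|U^j_{n_j}|$ stays away from zero. By the Arzel\`a-Ascoli theorem, a subsequence of $U^j_{n+n_j}$ converges, uniformly in $\tau$ at each site, to some $U\neq0$. The cubes converge weakly in $\cH$ to $w=U^3$. Hence $U_n=(Kw)_n$ wherever $w_n\not\equiv0$, and Fatou's lemma gives
$$c\le c(w,\w)=\tfrac14\|U\|_4^4\le c_\flat .$$
In the unrestricted class, $w$ is thus a minimizer.

In a symmetric class, suppose that $|n_j|\to\infty$. The hump and its mirror image then give $\liminf\|U^j\|_4^4\ge2\|U\|_4^4\ge8c$, contradicting Lemma~\ref{l1}. So $n_j$ is bounded, no translation is needed, and $w$ is a minimizer in the class. In all cases the $L^4$ norms converge. This yields convergence in $L^4$ and, by equicontinuity, in $C(\mathbb R;\ell^4)$. \hfill$\Box$

{\it Proof of Theorem~\ref{t1}.} Restrict $w$ to a finite symmetric window of sites, and maximize $\ip{w}{Kw}$ in the class $\flat$ subject to $\|w\|_{4/3}\le1$. On the window $T$ is positive definite, while $\ip{w}{Rw}$ is bounded. Maximizing sequences are therefore bounded in $\cH$. On the window $R$ is also compact, and $-\ip{w}{Tw}$ is weakly upper semicontinuous. So the maximum, which is positive, is attained. After rescaling, the maximizer solves Eq.~(\ref{fix}) on the window. As the window grows, the values of (\ref{c}) tend to $c_\flat$, because finitely supported functions are dense. Lemma~\ref{l2} with $K^j=K$ now gives a minimizer.

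Every minimizer $w$ is continuous in $\ell^2$, by the first step of Lemma~\ref{l2}. The associated $Q$ solves Eq.~(\ref{Qeq}), and so it is analytic. By Eq.~(\ref{first}), $\Pi w\ne0$, which makes the period minimal.

The symbols of $K$ and $\Lambda^{-1}D^\dagger$ are analytic and bounded in a strip $|{\rm Im}\,k|\le2a$, uniformly in $m$. The numbers $d_n=\|U_n\|_{L^2(d\tau)}$ therefore satisfy
$$d_n\le C\sum_le^{-2a|n-l|}\,(\max_\tau U_l^2)\,d_l ,$$
where $\max_\tau U_l^2\to0$ as $|l|\to\infty$. Multiply by $\min(e^{a|n|},N)$, take the supremum, and absorb the terms with large $|l|$. The resulting bound is independent of $N$, so $d_n\le Ce^{-a|n|}$. The same bound follows for $\|V_n\|_{L^2(d\tau)}$. Since $V'$ is bounded, it holds uniformly in $\tau$ with a smaller $a$. The claim about the energy follows from Eq.~(\ref{Eup}) below. \hfill$\Box$

\subsection{Bifurcation from the linear limit}

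For a minimizer, Eqs.~(\ref{first}) and (\ref{up}) give $\ip{w}{K\Pi w}\le8c_\flat$, while $\ip{w}{Kw}=\ip{V}{\Lambda V}=4c_\flat$. Hence $(\lambda-4)\|\Pi V\|^2\le8c_\flat$ and $\mu\|(1-\Pi)V\|^2\le4c_\flat$. By Eq.~(\ref{E}),
\begin{equation}
E\le\left[(g+4)\left(\frac8{\lambda-4}+\frac4\mu\right)+5\right]c_\flat .
\label{Eup}
\end{equation}
Lemma~\ref{l1} now gives $E=O((\lambda-4)^{1/2})$, so both families emerge from the zero state at the band edge.

For a lower bound, note that $\|U\|_4^4\le\ip{w}{\Pi U}\le\|U\|_4^3\|\Pi U\|_4$. Also $\|\Pi U\|_4^4\le\frac32\|U\|^4$. Thus $\|U\|^2\ge(8c/3)^{1/2}\ge(\lambda-4)/6$. As $\|U\|\le2\|V\|$, every breather with $\w\in\Gamma$ has
\begin{equation}
E\ge\frac{(g+4)(\lambda-4)}{24}+\frac{5(\lambda-4)^2}{96}.
\label{Elow}
\end{equation}

\subsection{Linear stability}

For $g>4/3$ we have $\w_{max}/2\in\Gamma$. Let $E_*$ be the energy of any ground state with this frequency. There $\lambda=3g$, and Eq.~(\ref{Elow}) gives
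$$E_*\ge(3g-4)(19g-4)/96 .$$

\begin{theorem}\label{t2}
(a) Let $g>4/3$. For every $0<E<E_*$ there is a spectrally stable ground state with energy $E$ and frequency in $(\w_{max}/2,\w_{min})$.

(b) Let $g>1/2$. For every sufficiently small $E>0$ there is a spectrally stable ground state with energy $E$.
\end{theorem}

For $g=3$, the interval in (a) contains all frequencies examined in Ref.~\cite{K}. For $g\le4/3$, the breathers in (b) have $2\w$ inside the pass band.

{\it Selection of the frequency.} Fix a ground state $w_0$ with frequency $\w_0$ and energy $E_0$, and let $0<E<E_0$. In case (a) we take $\w_0=\w_{max}/2$ and $E_0=E_*$. We maximize $(E-c(\w))/\w$ over $[\w_0,\w_{min})$.

Only the part $R$ of $K$ depends on $\w$, and it does so continuously as a map $L^{4/3}\to L^4$. Hence $c(\w)$ is continuous. By Lemma~\ref{l1}, the quotient tends to $E/\w_{min}$ at the right endpoint and exceeds this value nearby. For a breather $w$ of energy $E(w)$, Eqs.~(\ref{J}), (\ref{c}) and (\ref{cE}) give, at fixed $w$,
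$$\partial_\w\frac{E-c(w,\w)}{\w}=\frac{E(w)-E}{\w^2}.$$
This is positive at $(w_0,\w_0)$. Since $c(\w)\le c(w_0,\w)$, the maximum is attained at an interior frequency $\w$. For a ground state $w$ at that frequency, the derivative must vanish, so $E(w)=E$. The maximal value is then the action $J$ of $w$, and
\begin{equation}
c(\tilde w,\tilde\w)+J\tilde\w\ge E\qquad\text{for all }\tilde w\text{ and all }\tilde\w\in[\w_0,\w_{min}),
\label{min}
\end{equation}
with equality at $(w,\w)$. We shall prove that this ground state is stable.

{\it The second variation.} Consider, for bounded $\tilde U\in\cH$,
$$\Phi(\tilde U,\tilde\w)=\tfrac34\|\tilde U\|_4^4-\tfrac12\ip{\tilde U^3}{K(\tilde\w)\tilde U^3}+J\tilde\w .$$
The point $(U,\w)$ is critical, and its Hessian extends continuously to the Hermitian form
\begin{equation}
h(y,\delta)=\ip{y}{Py}-\ip{Py}{KPy}-2\,{\rm Re}\ip{\delta K_\w w}{Py}-\tfrac12|\delta|^2\ip{w}{K_{\w\w}w}.
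\label{h}
\end{equation}
We have $h(U,0)=-6\|U\|_4^4<0$. The maximum of $\Phi(t\tilde U,\tilde\w)$ over $t>0$ is the left side of Eq.~(\ref{min}) with $\tilde w=\tilde U^3$. It follows that $h\ge0$ on the $h$-orthogonal complement of $(U,0)$. In particular, {\it $h$ is not negative definite on any two-dimensional subspace}. We draw two consequences.

First, $KP$ is symmetric with respect to $\ip{\cdot}{P\,\cdot}$, and $KPU=3U$. A second eigenvector with eigenvalue above $1$ would produce a negative plane for $h$. Therefore
\begin{equation}
\ker(1-rKP)=\{0\}\ \ \text{for }0\le r<1,\ r\ne\tfrac13,\qquad \dim\ker(1-\tfrac13KP)=1 .
\label{ker}
\end{equation}

Second, the equation $(1-KP)Y=K_\w w$ is solvable. Indeed, $1-KP=(1+TP)-RP$ is an invertible operator plus a compact one. The kernel of its adjoint consists of the vectors $Py$ with $y=KPy$. For such $y$, the vector $(y,0)$ is $h$-null and $h$-orthogonal to $(U,0)$. By semidefiniteness on the complement, it is $h$-orthogonal to everything. This gives $\ip{Py}{K_\w w}=0$, as required.

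The vector $(Y,1)$ is $h$-orthogonal to all $(y,0)$. Hence
$$0\le h(Y,1)=-\ip{PY}{K_\w w}-\tfrac12\ip{w}{K_{\w\w}w}.$$
By Eq.~(\ref{J}), the right side is minus the derivative of $J$ when $(w,\w)$ moves in the direction $(PY,1)$. Let $Z$ be the derivative of $Q$ in this direction. The derivative of $DV$ is $Y$. So differentiating Eq.~(\ref{linw}) and $J=\w\|Q'\|^2$ yields
\begin{equation}
\w^2Z''+BZ=-2\w Q'',\qquad \|Q'\|^2+2\w\ip{Q'}{Z'}\le0 .
\label{VK}
\end{equation}
On a smooth branch, the inequality would say $dE/d\w\le0$, which is the slope entering the energy criterion of Ref.~\cite{KCP}. We have obtained it without assuming that such a branch exists.

{\it Proof of (a).} For $0\le r\le1$, let $B_r$ and $M_r$ be obtained from Eq.~(\ref{lin}) by replacing $P$ with $rP$. We identify solutions with their initial data, and introduce the $M_r$-invariant Hermitian form
$$S_r(\xi,\eta)=\Omega\big(\xi,(M_r-M_r^{-1})\eta\big).$$
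With $\nu=B_0^{1/2}/\w$,
$$S_0(\eta,\eta)=-2(\eta,\nu\sin(\pi\nu)\,\eta)-2(\eta',\nu^{-1}\sin(\pi\nu)\,\eta').$$
The spectrum of $\nu$ lies in $(1,2)$, so $S_0$ is uniformly positive. The operator of $S_r$ is a compact perturbation of that of $S_0$, continuous in $r$. Its kernel is $\ker(M_r^2-1)$, the sum of the spaces of $\pi$-periodic and $\pi$-antiperiodic solutions.

There is no nonzero $\pi$-periodic solution. Indeed, $0<B_r\le\w_{max}^2<4\w^2$. So the form $\w^2\|\eta'\|^2-\ip{\eta}{B_r\eta}$ is negative on constants and positive on $\pi$-periodic functions of mean zero. Testing the equation with the difference of these two parts of $\eta$ shows that both vanish.

An antiperiodic solution gives $y=DB_r\eta\in\ker(1-rKP)$, and this map is injective. By Eq.~(\ref{ker}), an eigenvalue of $S_r$ can cross zero for $r<1$ only at $r=1/3$, where the kernel has dimension at most one. So $S_r$ has at most one negative eigenvalue for $r<1$. By continuity, the same holds for $S=S_1$.

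By Eq.~(\ref{VK}), $\chi=\w Z+\tau Q'$ solves Eq.~(\ref{lin}), as does $Q'$. We have $MQ'=-Q'$ and $(M-M^{-1})\chi=-2\pi Q'$. Averaging the constant $\Omega(\chi,Q')$ over $\tau$ gives
$$S(\chi,\chi)=-2\pi\Omega(\chi,Q')=2\pi\left(\|Q'\|^2+2\w\ip{Q'}{Z'}\right)\le0 .$$

Suppose now that $M\xi=\rho\xi$ with $\xi\ne0$ and $|\rho|\ne1$. Invariance gives $S(\xi,\xi)=0$ and $\Omega(\xi,Q')=0$, hence $S(\xi,\chi)=0$. So $S\le0$ on the plane spanned by $\xi$ and $\chi$. This plane contains a nonzero vector $\alpha\xi+\beta\chi$ orthogonal to the negative eigenspace of $S$, and that vector must lie in $\ker S$. But
$$(M-M^{-1})(\alpha\xi+\beta\chi)=\alpha(\rho-\rho^{-1})\xi-2\pi\beta Q'\ne0,$$
since $\xi$ and $Q'$ belong to different eigenvalues. This contradiction proves (a).

{\it Proof of (b).} The form $S_0$ may now be indefinite, so we treat large and small $z$ in Eq.~(\ref{floq}) separately. Constants may depend on $g$. By Eq.~(\ref{Elow}), $\w\to\w_{min}$ as $E\to0$. Eq.~(\ref{E}) and $V'=BQ'$ give $\|U\|^2+\|U'\|^2\le CE$. Consequently
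$$\sum_n\max_\tau P_n\le CE,\qquad \|B-B_0\|\le CE .$$
Also $\|m^2Q\|=\w^{-2}\|V\|\le C\|mQ\|$. Fix $z_0\in(0,1)$ with $(3-z_0)\w_{min}>\w_{max}$.

Suppose first that $|z|\ge z_0$, and set $\lambda_m=[\w(m+z)]^{-2}-g\notin[0,4]$. The matrix elements of $1+K^{(z)}=\lambda_m(\lambda_m-A)^{-1}$ are bounded by
$$\left|\frac{\lambda_m}{\lambda_m-4}\right|^{1/2}=\left|\frac{1-g\w^2(m+z)^2}{1-(g+4)\w^2(m+z)^2}\right|^{1/2}\le C .$$
The last bound holds because $|m+z\pm1|\ge z_0$ and $(g+4)\w^2\to1$. In the norm of $L^2(d\tau)$, Eq.~(\ref{floq}) thus implies
$$\|y_n\|\le\|(1+P_n)y_n\|\le C\sum_l\|P_ly_l\|\le CE\sup_l\|y_l\| .$$
So $y=0$ for small $E$.

Suppose next that $|z|<z_0$, and let $L=B-\w^2m^2$. For smooth $\xi\in\cH$ and $y=DB\xi$ we have
$$B_0D^\dagger Py=(L_0-L)\xi,\qquad y+TPy=DB_0\xi,\qquad B_0D^\dagger w=L_0Q .$$
Inserting these relations and Eq.~(\ref{K}) into Eq.~(\ref{h}) gives the identity
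\begin{equation}
h(DB\xi,\w\delta)=\ip{\xi}{L\xi}-4\w^2{\rm Re}\ip{\delta mQ}{m\xi}-\w^2\|\delta mQ\|^2-\ip{F}{L_0^{-1}F},
\label{id}
\end{equation}
where $F=L\xi-2\w^2\delta m^2Q$.

A solution $\eta\ne0$ of Eq.~(\ref{floq}) satisfies $L\eta=\w^2z(2m+z)\eta$. Since $\ip{\eta}{L\eta}$ is real and $z$ is not, $\ip{\eta}{L\eta}=-\w^2\|z\eta\|^2$. Since $LmQ=0$, also $2\ip{mQ}{m\eta}=-z\ip{mQ}{\eta}$. Put
$$\xi=\alpha\eta,\qquad X=\alpha z\eta-\delta mQ,\qquad \tilde X=\alpha z^2\eta .$$
Then Eq.~(\ref{id}) becomes
$$h=-\w^2\|X\|^2-\ip{F}{L_0^{-1}F},\qquad F=\w^2(2mX+\tilde X).$$

The vectors $\tilde X$ and $zX$ differ by a multiple of $mQ$. Moreover $\ip{mQ}{\tilde X}=-2\ip{m^2Q}{X}$, because $\ip{m^2Q}{mQ}=0$ for real $Q$. Hence $\|\tilde X\|\le C\|X\|$. We also have
$$[B_0-\w^2(m+z)^2]\tilde X=(B_0-B)\tilde X,\qquad L_0X=(B_0-B)X+\w^2(2m+z)\tilde X .$$
On $|m|\ge3$, both operators on the left have inverses of size $O(m^{-2})$, by the choice of $z_0$. Using the two equations in turn, we find $\|(1-\Pi)F\|\le CE\|X\|$. As $L_0>0$ on $m=\pm1$,
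$$h\le-(\w^2-CE^2)\|X\|^2 .$$
Finally, $X=0$ implies $\tilde X=0$, and so $\alpha=\delta=0$. For small $E$, the form $h$ is thus negative definite on a plane, which is impossible. \hfill$\Box$

\subsection{Onsite versus inter-site breathers}

It remains to locate the center of the ground state. This is delicate, since PN barriers are exponentially small near a continuum limit~\cite{JW}. We settle it when the band is narrow.

\begin{theorem}\label{t3}
For every $\lambda_0>4$ there is $\kappa\in(0,1)$ with the following property. If $\lambda_0\le\lambda\le\kappa g$, then every ground state is inter-site, $c_{on}>c_{in}=c$, and every onsite minimizer has a Floquet multiplier outside the unit circle.

Moreover, there are $C_1,C_2>0$ such that, for large $g$ and $C_1g\le E\le C_2g^2$, the stable breather of Theorem~\ref{t2}(a) is inter-site. Every onsite breather with the same action and with frequency in $[\w_{max}/2,\w_{min})$ then has strictly higher energy.
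\end{theorem}

{\it The limit problem.} For the first part, it suffices to consider a sequence of minimizers with $\lambda_j\ge\lambda_0$ and $\lambda_j/g_j\to0$, and to prove the claims along a subsequence. We may assume that $1/\lambda_j\to\epsilon\in[0,1/4)$. Divide the minimizers $U$ by $\lambda_j^{1/2}$ and call the results $U^j$. They solve Eq.~(\ref{fix}) with $K^j=\lambda_jK$.

By Eq.~(\ref{K}), $K^j$ converges in the sense of Lemma~\ref{l2} to $K^\infty=A(1-\epsilon A)^{-1}\Pi$, with $T^j\to0$. The proof of $c_\flat<2c$ applies to $K^\infty$, with $1-\epsilon A$ in place of $\lambda-A$. Fixed trial functions show that the upper limit of the minimal values does not exceed the infimum for $K^\infty$. So, by Lemma~\ref{l2}, $U^j$ converges uniformly to some $U$ whose cube is a minimizer for $K^\infty$. It has the form
$$U_n=\tfrac2{\sqrt3}(-1)^n{\rm Re}(u_ne^{i\tau}),\qquad u=G(|u|^2u).$$
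Here $G$ has symbol $1/\sigma(k)$, and $\sigma=1/(4\cos^2(k/2))-\epsilon$ increases strictly with $|k|<\pi$.

The entries of $G$ are nonnegative, and positive between neighbors. The trial functions $(-1)^n|b_n|\cos^3(\tau+\arg b_n)$ show that $b=|u|^2u$ maximizes $(b,Gb)/|b|_{4/3}^2$ in its class. Then $|b|$ is a maximizer too, and its Euler-Lagrange equation makes it positive everywhere. Equality forces all $b_n$ to have the same phase. After a time shift, therefore,
$$u>0,\qquad u=Gu^3,\qquad P=4u^2\cos^2\tau .$$
As before, $u$ decays exponentially. By duality, it maximizes $|u|_4^2/(u,G^{-1}u)$ in its class. The compact operator $uGu$ has the positive eigenvector $u^2$. By the Perron-Frobenius theorem, its largest eigenvalue is $1$ and is simple.

We shall use one identity. Suppose that $u$ is even about $n_0\in\{0,1/2\}$, with transform $f(k)=\sum u_ne^{-ik(n-n_0)}$. Let $\alpha$ have transform $i\varphi f$ on $(-\pi,\pi)$, with $\varphi$ real and odd. Then
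\begin{equation}
(\alpha,G^{-1}\alpha)-3\sum u_n^2\alpha_n^2=\frac14\int(-1)^{2n_0l}\Big[\sum_{i=1}^4\varphi(k_i)\Big]^2\prod_{i=1}^4f(k_i).
\label{umk}
\end{equation}
The integral is over $k_i\in(-\pi,\pi)$ with $\sum k_i=2\pi l$, $l\in\{0,\pm1\}$, with the normalized Haar measure. Indeed, by $G^{-1}u=u^3$, the two terms on the left contribute $\varphi(k_1)^2$ and $3\varphi(k_1)\varphi(k_2)$ to the integrand. Symmetrizing gives Eq.~(\ref{umk}).

{\it Ground states.} Replacing $\hat u$ by $f=|\hat u|$ preserves $(u,G^{-1}u)$ and does not decrease $|u|_4$. So $f$ is the transform of a maximizer, and $\sigma f=f*f*f$ with normalized convolution. Since $f(0)>0$, this equation spreads positivity to all of $(-\pi,\pi)$.

Let $\vartheta$ be the continuous odd phase of $\hat u$. Equality of the $\ell^4$ norms requires $\sum\vartheta(k_i)\in2\pi\mathbb Z$ whenever $\sum k_i\in2\pi\mathbb Z$. Taking $k_4=0$ and $\sum k_i=0$ shows that $\vartheta$ is linear. Taking all $k_i=\pi/2$ shows that its slope is an integer. After a translation, $u$ is thus even about $n_0=0$, and $\hat u=f>0$.

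Let $y$ be real and odd in $n$, with $y=K^\infty Py$. Then $y_n=(-1)^n(\alpha_n\cos\tau+\beta_n\sin\tau)$, where $\alpha=3Gu^2\alpha$ and $\beta=Gu^2\beta$. Simplicity of the top eigenvalue gives $\beta=0$. For $\alpha$, the function $\varphi$ is continuous and the left side of Eq.~(\ref{umk}) vanishes. So $\sum\varphi(k_i)=0$ on the domain of integration, and the same two choices of $k_i$ give $\varphi=0$. As $K^\infty P$ is compact, $1-K^\infty P$ is invertible on odd functions.

Now $y^j_n=U^j_n-U^j_{-n}$ is odd. It solves $y^j=K^j\tilde P^jy^j$, where
$$\tilde P^j_n=(U_n^j)^2+U_n^jU_{-n}^j+(U_{-n}^j)^2$$
is even and tends uniformly to $P$. Hence $y^j=0$ for large $j$, and the ground states are inter-site. An onsite minimizer then cannot be a ground state, so $c_{on}>c_{in}=c$.

{\it Onsite minimizers.} Here $n_0=1/2$, and $f$ is real and even with $f(k+2\pi)=-f(k)$. Let $f^\#$ be its symmetric decreasing rearrangement on the circle $\mathbb R/4\pi\mathbb Z$. It has the same symmetries, and on $(-\pi,\pi)$ it is the rearrangement of $|f|$.

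The Riesz inequality on the circle~\cite{riesz} states that $\int(f_1*f_2)f_3\le\int(f_1^\#*f_2^\#)f_3^\#$ for nonnegative functions. Adding constants extends it to bounded real ones. With $f_1=f_2=f$ and $f_3=f*f$, it gives $\|f*f\|_{L^2}\le\|f^\#*f^\#\|_{L^2}$. So rearrangement does not decrease $|u|_4$. It strictly decreases $\int_{-\pi}^\pi\sigma f^2$ unless $|f|$ is nonincreasing on $(0,\pi)$. By maximality, the latter holds. Since $f$ is analytic and $f(0)>0$, it follows that $f>0$ on $(-\pi,\pi)$.

Choose $\varphi(k)=k$ in Eq.~(\ref{umk}). Only $l=\pm1$ contribute, so the result is negative. Consider now
$$\mathcal L_i=1-\epsilon A-iD^\dagger u^2D,\qquad i=1,3,$$
on odd sequences $v$. With $(Dv)_n=(-1)^n\alpha_n$, their quadratic forms are $(\alpha,G^{-1}\alpha)-i\sum u_n^2\alpha_n^2$, where $\alpha$ is odd about $1/2$. We have just shown that $\mathcal L_3$ has a negative direction. The Perron-Frobenius property makes $\mathcal L_1$ positive definite. So $\mathcal L_1^{1/2}\mathcal L_3\mathcal L_1^{1/2}$, a compact perturbation of $(1-\epsilon A)^2$, has a negative eigenvalue $s_0^2$, with ${\rm Im}\,s_0>0$. Equivalently, there are nonzero $p,q$ with $\mathcal L_3p=s_0q$ and $\mathcal L_1q=s_0p$.

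In Eq.~(\ref{floq}) put $z=\lambda_j\w_j^2s/2$. Locally uniformly in ${\rm Im}\,s>0$, the operators $\lambda_jK^{(z)}$ converge in norm to $K^\infty(s)$, which equals $A(1\mp s-\epsilon A)^{-1}$ for $m=\pm1$ and vanishes otherwise. The function
$$y=D(p+q)e^{i\tau}+D(p-q)e^{-i\tau}$$
solves $y=K^\infty(s_0)Py$. The compact operator $K^\infty(s)P$ is analytic in $s$ and small for large ${\rm Im}\,s$. By the analytic Fredholm theorem, $1-K^\infty(s)P$ is invertible on a small circle around $s_0$.

The operators $1-3\lambda_jK^{(z)}(U^j)^2$ thus have uniformly bounded inverses on this circle. If they were invertible throughout the disc, the maximum principle would bound their inverses at $s_0$, and the limit would be invertible there. So, for large $j$, they fail to be invertible at some point of the disc. Being Fredholm of index zero, they have a kernel there. This is a solution of Eq.~(\ref{floq}) with nonreal $z$, which proves the instability.

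{\it The energy range and the PN barrier.} Take $\lambda_0=5$ and $g$ large. By Eq.~(\ref{Eup}) and Lemma~\ref{l1}, ground states with $\lambda\le5$ have $E<C_1g$. By Eq.~(\ref{Elow}), those with $\lambda\ge\kappa g$ have $E>C_2g^2$. In particular $C_2g^2<E_*$, and every ground state with $C_1g\le E\le C_2g^2$ is inter-site. By Eqs.~(\ref{cE}) and (\ref{min}), a breather with the same action as the stable one, and with frequency in $[\w_{max}/2,\w_{min})$, has energy at least $E$. Equality would make it a ground state of energy $E$, which cannot be onsite. \hfill$\Box$

\section{Conclusions and Future Challenges}

We have shown that the left-handed lattice (\ref{model}) carries exact onsite and inter-site breathers whenever the frequency lies below the band and its third multiple lies above it. The critical capacitance ratio for nonresonant breathers below the band is therefore $1/2$ rather than $4/3$. The second harmonic plays no role in existence. It enters only the stability analysis, where the condition $2\w>\w_{max}$ yields stable breathers with no smallness assumption. At small energy that condition can be dropped as well.

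Several questions remain open. The constant $\kappa$ in Theorem~\ref{t3} is not explicit, so at $g=3$ the identification of the stable breather with the inter-site one still rests on the computations of Ref.~\cite{K}. We have not proved uniqueness or smooth dependence on $\w$, nor that the frequencies selected in Theorem~\ref{t2} fill an interval. Our stability statements are spectral, and nonlinear stability is a separate problem. Lastly, for $g\le1/2$, which includes the value $g\simeq0.056$ quoted in Ref.~\cite{K} for thin film capacitors, an odd harmonic always resonates. It would be of interest to decide whether exact breathers survive there at exceptional frequencies.

\end{document}
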